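# Nonlinear Exchange Between the Internal and Center-of-Mass Oscillations of a Dark-Bright Soliton in a Harmonic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the internal and center-of-mass oscillations of a trapped dark-bright soliton drive each other when the interaction strengths and the populations are nearly equal. Starting from the coupled Gross-Pitaevskii equations, with no variational ansatz, we prove that the two oscillations obey the equations of a symmetric top. The theorem includes an error bound, allows any internal amplitude, and retains all phonons. It holds for every trap frequency outside a discrete set. We obtain a conservation law linking the two amplitudes, a sharp threshold in the population imbalance, and the largest fraction of atoms exchanged between the dark and bright profiles. Arbitrarily small differences between the interaction strengths can turn a dark-bright soliton completely into a bright-dark one, even in arbitrarily weak traps.

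## I. Introduction

In a repulsive two-component Bose-Einstein condensate, the notch of a dark soliton in one component can hold atoms of the other. The resulting dark-bright soliton oscillates in a harmonic trap much like a particle [1,2]. Its two components can also oscillate against each other.

Alotaibi and Carr [3] asked whether these two motions separate, as they do for two classical particles. A hyperbolic ansatz and simulations led them to conclude that the motions nearly separate in weak traps and couple strongly in tight ones. Collisions of the soliton mode with other linear modes had been seen numerically [4]. Xu, Kevrekidis and Kapitula [5] computed such instabilities analytically near the linear limit and simulated their growth. For equal interaction strengths, the Manakov limit, SU(2) rotations give exact internal oscillations, whose fate at unequal strengths has been studied numerically [6,7]. The related transfer of a vortex between components has been described by simulations and a two-mode truncation [8]. To our knowledge, no reduction of the coupled nonlinear motion with a controlled error is available.

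This Article gives one, for nearly equal interaction strengths and populations. It shows that weak trapping alone does not guarantee separation. The proof combines classical averaging [9] with an energy estimate for the phonons. The reduced equations have the structure familiar from weakly broken spin symmetry in other systems, such as Leggett's equations for helium-3 [10].

Section II introduces exact coordinates and states the theorem. Section III proves it and derives the conversion of the soliton. Section IV concludes, and the Appendix evaluates the matrix elements.

## II. Analytical Calculations

### A. Coupled equations and exact coordinates

Let $g>0$ be the intercomponent coupling, and write the intracomponent couplings as $g_j=g+\epsilon^2a_j$. For $\Psi=(\psi_1,\psi_2)^T$, the dimensionless Gross-Pitaevskii equations (GPEs) are

$$
i\dot\Psi=(h+g|\Psi|^2+\epsilon^2A)\Psi,\qquad h=-\tfrac12\partial_x^2+\tfrac12\Omega^2x^2, \tag{1}
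$$

where $A=\mathrm{diag}(a_1|\psi_1|^2,a_2|\psi_2|^2)$. The populations $N_j=\int|\psi_j|^2$ count all atoms in each component, and we normalize $N_1+N_2=2$.

Brackets denote the $L^2$ product, and $\|f\|^2=\langle f,hf\rangle$. In one dimension $\|f_1f_2\|\le C\|f_1\|\|f_2\|$. For positive couplings, Eq. (1) is globally well posed in this norm and conserves energy [11].

The reference soliton $\Phi=(u,v)^T$ minimizes

$$
E(\Psi)=\langle\Psi,h\Psi\rangle+\frac g2\int|\Psi|^4
$$

over real pairs with $u$ odd, $v$ even and $\int u^2=\int v^2=1$. A minimizer exists by compactness and can be chosen positive for $x>0$. By Sturm's theorem, $v$ and $u$ are the two lowest eigenfunctions of $H=h+g\rho_0$, where $\rho_0=u^2+v^2$. We write

$$
H\Phi=\mu\Phi,\qquad \mu=\mathrm{diag}(\mu_1,\mu_2),\qquad \Delta=\mu_1-\mu_2>0 .
$$

Every pair with $N_1=N_2=1$ satisfies

$$
E(\Psi)-E(\Phi)=\langle\Psi,(H-\mu)\Psi\rangle+\frac g2\int(|\Psi|^2-\rho_0)^2 . \tag{2}
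$$

Thus the minimizer is unique up to signs, and its constrained Hessian is coercive in this parity class. The implicit function theorem makes $\Phi$ and $\mu$ analytic in $g$ on $[0,\infty)$, including the endpoint.

Let $\Pi$ project each component onto the orthogonal complement of $u$ and $v$. Any state near a unitary rotation of $\Phi$ has a unique representation

$$
\Psi=D(\Phi+\epsilon r),\qquad D=\int\Psi\Phi^T,\qquad \Pi r=r . \tag{3}
$$

With the Pauli matrices $\boldsymbol\sigma$, define

$$
\mathbf s=\frac1\epsilon\int\Psi^\dagger\boldsymbol\sigma\Psi,\quad S=\tfrac12\mathbf s\cdot\boldsymbol\sigma,\quad G=\int rr^\dagger,\quad \chi=(1+\epsilon^2G)^{-1/2}(\Phi+\epsilon r).
$$

Then $\int\chi\chi^\dagger=1$ and $\int\Psi\Psi^\dagger=1+\epsilon S$. Consequently

$$
\Psi=(1+\epsilon S)^{1/2}M\chi,\qquad M=(1+\epsilon S)^{-1/2}D(1+\epsilon^2G)^{1/2}, \tag{4}
$$

and $M$ is unitary.

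The relations $M\sigma_kM^\dagger=\mathbf e_k\cdot\boldsymbol\sigma$ define a right-handed orthonormal frame. We set

$$
\mathbf n=\mathbf e_3,\qquad z=\hat{\mathbf z}\cdot\mathbf n,\qquad b_k=\mathbf s\cdot\mathbf e_k,\qquad B=M^\dagger SM=\tfrac12\sum_k b_k\sigma_k .
$$

The dark-bright soliton has $z=1$. At $z=-1$ the components have traded profiles.

### B. Evolution equations

Put $R=1+\|r\|$. All remainders below are uniform while $\mathbf s$ is bounded and $\epsilon R$ is small. Remainders that are functions of $x$ are measured in $\|\cdot\|$.

Write $|\Psi|^2=\rho_0+\epsilon\rho$. Equation (4) gives $|\Psi|^2=|\chi|^2+\epsilon\chi^\dagger B\chi$, so $\rho=\rho_1+O(\epsilon R^2)$ with

$$
\rho_1=b_1uv+\tfrac12b_3(u^2-v^2)+2\,\mathrm{Re}\,\Phi\cdot r . \tag{5}
$$

Substitute Eq. (3) into Eq. (1) and project. With $Z=(g\rho+\epsilon D^{-1}AD)(\Phi+\epsilon r)$ and $k=\int Z\Phi^T$, the exact result is

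$$
i\dot D=D(\mu+\epsilon k),\qquad i\dot r=L_0r+\Pi Z-\epsilon kr . \tag{6}
$$

Here $L_0=H-\mu$, which is strictly positive on the range of $\Pi$. Equation (1) also gives exactly

$$
\dot{\mathbf s}=\epsilon\int\left(a_1|\psi_1|^2-a_2|\psi_2|^2\right)\hat{\mathbf z}\times\Psi^\dagger\boldsymbol\sigma\Psi . \tag{7}
$$

**The frame.** Equations (6) and (7) imply $\dot G=O(R^2)$ and $\dot S=O(\epsilon)$. Differentiating Eq. (4) therefore yields

$$
i\dot M=M\Big(\mu+\epsilon g\int\rho_1\Phi\Phi^T\Big)+O(\epsilon^2R^2).
$$

Taking commutators with the Pauli matrices, we obtain

$$
\dot{\mathbf n}=-2\epsilon g\Big(\int uv\rho_1\Big)\mathbf e_2+O(\epsilon^2R^2), \tag{8}
$$

and, with errors $O(\epsilon R)$,

$$
\dot{\mathbf e}_1=\Delta\mathbf e_2,\quad \dot{\mathbf e}_2=-\Delta\mathbf e_1,\quad \dot b_1=\Delta b_2,\quad \dot b_2=-\Delta b_1,\quad \dot b_3=0 . \tag{9}
$$

**The phonons.** Let $\dot r=Y_\epsilon(r)$ denote the second equation of (6) with $A=B=0$. By scaling,

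$$
Y_\epsilon(r)=Lr+\epsilon^{-1}\mathcal N(\epsilon r),\qquad Lr=-i(L_0r+2gW\,\mathrm{Re}\,r),
$$

where $Wp=\Pi[(\Phi\cdot p)\Phi]$. The map $\mathcal N$ is smooth in $\|\cdot\|$ and vanishes to second order at zero. Restoring $A$ and $B$ gives

$$
\dot r=Y_\epsilon(r)-ig\Pi\big[\big(b_1uv+\tfrac12b_3(u^2-v^2)\big)\Phi\big]+O(\epsilon R). \tag{10}
$$

The remainder is only linear in $R$, because $\chi^\dagger B\chi=\Phi^TB\Phi+O(\epsilon R)$ and all terms depending on $r$ alone are kept in $Y_\epsilon$. This is what makes long times accessible.

### C. Normal modes

The phonons are the normal modes of $L$. None has frequency $\Delta$ precisely when

$$
T=L_0-\Delta^2L_0^{-1}+2gW
$$

is invertible. In that case define

$$
p_\Delta=-gT^{-1}\Pi(uv\Phi),\qquad \rho_\Delta=uv+2\Phi\cdot p_\Delta,\qquad F=g\int uv\rho_\Delta . \tag{11}
$$

Also put $I_u=\int u^4$, $I_v=\int v^4$, $I_{uv}=\int u^2v^2$, and

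$$
\alpha=\tfrac12(a_1-a_2)(I_u-I_v),\qquad \beta=\tfrac12(a_1+a_2)(I_u+I_v-4I_{uv}). \tag{12}
$$

We call the trap *regular* if $T$ is invertible, $F\ne0$ and $I_u\ne I_v$. The Appendix proves the following.

**Lemma.** *For any $g>0$ and $\Omega_0>0$, all but finitely many $\Omega\ge\Omega_0$ are regular. With $I_0=\sqrt{\Omega/2\pi}$, the tight-trap limit $g/\sqrt\Omega\to0$ gives*

$$
\frac F{gI_0}\to\frac38,\qquad \frac\alpha{I_0}\to\frac{a_2-a_1}8,\qquad \frac\beta{I_0}\to-\frac{a_1+a_2}8 . \tag{13}
$$

In a regular trap we split $r$ into a forced part and a free part $w$:

$$
r=b_1p_\Delta+i\Delta b_2L_0^{-1}p_\Delta+b_3p_0+w, \tag{14}
$$

where $p_0=-\tfrac g2(L_0+2gW)^{-1}\Pi[(u^2-v^2)\Phi]$. By Eqs. (9) and (11), the forced part solves the linearization of Eq. (10) up to $O(\epsilon R)$. It is bounded, so removing it changes $\epsilon^{-1}\mathcal N(\epsilon r)$ by $O(\epsilon R)$. Hence

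$$
\dot w=Y_\epsilon(w)+O(\epsilon R)=Lw+O(\epsilon R^2). \tag{15}
$$

We can now identify the two motions. Equation (4) gives

$$
\Psi^\dagger\boldsymbol\sigma\Psi=(u^2-v^2)\mathbf n+2uv\,\mathbf e_1+O(\epsilon R). \tag{16}
$$

To leading order, the relative displacement $\int x(|\psi_1|^2-|\psi_2|^2)$ is therefore $2(\hat{\mathbf z}\cdot\mathbf e_1)\int xuv$. This is the **internal oscillation**. Its amplitude is proportional to $\sqrt{1-z^2}$.

The total density is

$$
|\Psi|^2=\rho_0+\epsilon\left(b_1\rho_\Delta+b_3\rho_e+2\,\mathrm{Re}\,\Phi\cdot w\right)+O(\epsilon^2R^2), \tag{17}
$$

where $\rho_e=\tfrac12(u^2-v^2)+2\Phi\cdot p_0$ is even and $\rho_\Delta$ is odd. The term $b_1\rho_\Delta$ is the side-to-side motion of the soliton as a whole, which we call its **center-of-mass oscillation**. Its scaled amplitude is

$$
\mathcal A=\sqrt{b_1^2+b_2^2}=|\mathbf s\times\mathbf n| .
$$

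The rigid Kohn oscillation of the entire cloud at frequency $\Omega$ is a different motion, contained in $w$.

### D. Nonlinear dark-bright soliton motion

**Theorem.** *Fix a regular trap, $a_1$, $a_2$ and $K>0$. There are constants $C,c>0$ such that the following holds for all sufficiently small $\epsilon$.*

*Let $\Psi$ solve Eq. (1) with $N_1+N_2=2$ and $\|\Psi(0)-M_0\Phi\|\le K\epsilon$ for some unitary $M_0$. Let $(\mathbf n_*,\mathbf s_*)(\tau)$ solve*

$$
\boxed{\ \mathbf n_*'=F\,\mathbf s_*\times\mathbf n_*,\qquad \mathbf s_*'=(\alpha+\beta z_*)\,\hat{\mathbf z}\times\mathbf n_*\ } \tag{18}
$$

*with $z_*=\hat{\mathbf z}\cdot\mathbf n_*$ and initial values $(\mathbf n(0),\mathbf s(0))$. Then, for $0\le t\le c\,\epsilon^{-1}\ln(1/\epsilon)$,*

$$
\|\Psi-M\Phi\|+|\mathbf n(t)-\mathbf n_*(\epsilon t)|+|\mathbf s(t)-\mathbf s_*(\epsilon t)|\le C\epsilon e^{C\epsilon t}\le C\sqrt\epsilon . \tag{19}
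$$

Equations (18) describe a symmetric top with axis $\mathbf n_*$ and angular momentum $\mathbf s_*$. For $\beta=0$ it is the Lagrange top. Direct differentiation gives three integrals:

$$
\hat{\mathbf z}\cdot\mathbf s_*,\qquad \mathbf n_*\cdot\mathbf s_*,\qquad F|\mathbf s_*|^2+2\alpha z_*+\beta z_*^2 . \tag{20}
$$

Since $\mathcal A^2=|\mathbf s|^2-(\mathbf n\cdot\mathbf s)^2$, solutions of the full GPEs obey

$$
F\mathcal A^2+2\alpha z+\beta z^2=\text{const}+O(\sqrt\epsilon). \tag{21}
$$

This law ties the center-of-mass amplitude to the internal one.

## III. Full Evolution of the Coupled GPEs

### A. Robustness against phonons and proof of the theorem

Initially $\mathbf s$ and $r$ are bounded in terms of $K$. Because $F\neq0$, Eq. (20) bounds $\mathbf s_*$ for all $\tau$. We work on the maximal interval on which

$$
|\mathbf s|\le1+\sup_\tau|\mathbf s_*|,\qquad \epsilon R\le\eta, \tag{22}
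$$

for a small fixed $\eta$. There $D$ is uniformly invertible, and all estimates of Sec. II apply.

**Step 1: the phonon bound.** The flow of $Y_\epsilon$ describes Manakov solutions with orthonormal components, $\Psi=M\chi$. Since $E(M\chi)=E(\chi)$, it conserves

$$
\mathcal E(r)=\epsilon^{-2}\big[E(\chi(r))-E(\Phi)\big].
$$

Inserting $\chi=\Phi+\epsilon r+O(\epsilon^2\|r\|^2)$ into Eq. (2) gives

$$
\mathcal E(r)=\langle r,L_0r\rangle+2g\int(\mathrm{Re}\,\Phi\cdot r)^2+O(\epsilon\|r\|^3).
$$

For small $\eta$, $\mathcal E(w)$ is thus comparable to $\|w\|^2$, and its differential has norm at most $C\|w\|$.

Only the remainder in the first form of Eq. (15) changes $\mathcal E(w)$. This is the chain rule for smooth solutions, and it extends to finite-energy solutions by approximation. As $R\le C+\|w\|$,

$$
\frac d{dt}\mathcal E(w)\le C\epsilon R\|w\|\le C\epsilon\,[1+\mathcal E(w)] .
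$$

Gronwall's inequality gives

$$
R(t)\le Ce^{C_1\epsilon t}. \tag{23}
$$

No assumption on resonances among the phonons is needed.

**Step 2: the slow equations.** Insert Eqs. (5) and (14) into Eq. (8), and Eq. (16) into Eq. (7). Odd integrands drop out. With $\ell=2g\int uv\,\mathrm{Re}\,\Phi\cdot w$, we find, up to $O(\epsilon^2R^2)$,

$$
\begin{aligned}
\dot{\mathbf n}&=-2\epsilon(Fb_1+\ell)\,\mathbf e_2,\\
\dot{\mathbf s}&=\epsilon\big[\alpha+\tfrac12(a_1+a_2)(I_u+I_v-2I_{uv})z\big]\hat{\mathbf z}\times\mathbf n\\
&\quad+2\epsilon(a_1+a_2)I_{uv}\,\hat{\mathbf z}\times(\mathbf e_1\mathbf e_1^T\hat{\mathbf z}).
\end{aligned} \tag{24}
$$

**Step 3: the oscillating terms.** The frame satisfies $\mathbf n\times\mathbf s=b_1\mathbf e_2-b_2\mathbf e_1$ and $\sum_k\mathbf e_k\mathbf e_k^T=1$. Equation (9) then gives, up to $O(\epsilon R)$,

$$
2b_1\mathbf e_2=\mathbf n\times\mathbf s+\frac1\Delta\frac d{dt}(b_1\mathbf e_1),\qquad
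2\mathbf e_1\mathbf e_1^T=1-\mathbf n\mathbf n^T-\frac1\Delta\frac d{dt}(\mathbf e_1\mathbf e_2^T). \tag{25}
$$

For the phonon term, set

$$
\xi_1=\Delta\langle L_0^{-1}p_\Delta,\mathrm{Re}\,w\rangle,\qquad \xi_2=\langle p_\Delta,\mathrm{Im}\,w\rangle .
$$

Equations (11) and (15) give $\dot\xi_1=\Delta\xi_2$ and $\dot\xi_2=-\Delta\xi_1+\ell/2$, up to $O(\epsilon R^2)$. Hence

$$
\ell\,\mathbf e_2=2\frac d{dt}(\xi_1\mathbf e_1+\xi_2\mathbf e_2)+O(\epsilon R^2). \tag{26}
$$

**Step 4: comparison.** Let $\mathbf y=(\mathbf n,\mathbf s)$, and let $\mathbf V$ be the vector field in Eq. (18). Substituting Eqs. (25) and (26) into Eq. (24) gives

$$
\dot{\mathbf y}=\epsilon\mathbf V(\mathbf y)+\epsilon\dot{\boldsymbol\Theta}+O(\epsilon^2R^2),\qquad |\boldsymbol\Theta|\le CR .
$$

The field $\mathbf V$ is Lipschitz on the region (22). Integrating and using Eq. (23),

$$
|\mathbf y(t)-\mathbf y_*(\epsilon t)|\le C\epsilon e^{2C_1\epsilon t}+C\epsilon\int_0^t|\mathbf y(t')-\mathbf y_*(\epsilon t')|\,dt' .
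$$

Gronwall's inequality and $\|\Psi-M\Phi\|\le C\epsilon R$ give the first bound in Eq. (19). Taking $c=1/(2C)$ gives the second. For small $\epsilon$, both inequalities in Eq. (22) then remain strict, so the interval reaches $c\,\epsilon^{-1}\ln(1/\epsilon)$. ∎

### B. Conversion into a bright-dark soliton

Give the soliton an imbalance $N_1-N_2=\epsilon\nu$ and a small internal excitation $\vartheta_0>0$:

$$
\Psi(0)=\mathrm{diag}\big(\sqrt{N_1},\sqrt{N_2}\big)\,e^{-i\vartheta_0\sigma_2/2}\,\Phi .
$$

The population of the bright profile in the initially dark component is

$$
P(t)=|\langle v,\psi_1\rangle|^2=\tfrac12(1-z)+O(\epsilon R).
$$

Let $P_{\max}$ be its maximum over the time interval of the theorem, in the limit $\epsilon\to0$ followed by $\vartheta_0\to0$.

**Corollary.** *In a regular trap, let $f(y)=4Fy(\alpha+\beta y)-F^2\nu^2$.*

1. *If $\nu^2>4(\alpha+\beta)/F$, then $P_{\max}=0$.*
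2. *If $\nu^2<4(\alpha+\beta)/F$, then $P_{\max}=1-y_0$, where $y_0$ is the largest root of $f$ in $[0,1)$.*

*Proof.* By the theorem it suffices to solve Eq. (18) with $\mathbf s(0)=\nu\hat{\mathbf z}$ and $z(0)=z_0=\cos\vartheta_0$. We drop the stars. The square of $z'/F$ is the Gram determinant of $\hat{\mathbf z},\mathbf s,\mathbf n$. Using Eq. (20), we obtain

$$
z'^2=(z_0-z)(1-z)\,Q(z),\qquad
Q=F(1+z)[2\alpha+\beta(z+z_0)]-F^2\nu^2\frac{z_0-z}{1-z}.
$$

Put $y=(1+z)/2$. As $z_0\to1$, $Q$ tends to $f(y)$ at each fixed $z<1$. Moreover, $Q\ge f(y)-2|F\beta|(1-z_0)$ on $[-1,z_0]$.

In case 1, $f(1)<0$. The limiting $Q$ is negative at points arbitrarily close to $z=1$, and the trajectory cannot cross them.

In case 2, $f(0)\le0<f(1)$, so $y_0$ exists. For small $\vartheta_0$,

$$
z''(0)=-F(\alpha+\beta z_0)(1-z_0^2)<0 .
$$

The lower bound on $Q$ then shows that the trajectory reaches any fixed $y\in(y_0,1)$ in finite time. If $y_0>0$, it is a simple root, since a double root would force $f(0)>0$. Thus $f$ is negative just below $y_0$, which blocks further motion. ∎

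**Traps of any regular strength.** Suppose $g=(g_1+g_2)/2$ and $g_1\ne g_2$. Then $\beta=0$ and $\alpha\ne0$, and $\alpha$ changes sign when the two species are interchanged. Exactly one choice of dark species has $F\alpha>0$. For that choice,

$$
P_{\max}=\max\Big\{0,\;1-\frac{\nu^2}{\nu_c^2}\Big\},\qquad \nu_c^2=\frac{4\alpha}F . \tag{27}
$$

For the other choice, $P_{\max}=0$.

At equal populations the conversion in Eq. (27) is complete. With $z=\cos\vartheta$, the top reduces to the pendulum $\vartheta''=F\alpha\sin\vartheta$. The bright-dark soliton first appears at

$$
t\simeq\frac{\mathsf K(\cos\frac{\vartheta_0}2)}{\epsilon\sqrt{F\alpha}},
$$

where $\mathsf K$ is the complete elliptic integral of the first kind, as a function of its modulus. By the Lemma, this occurs in arbitrarily weak traps.

**Tight traps.** In the limit (13), the condition for conversion becomes

$$
\Big(\frac{N_1-N_2}{N_1+N_2}\Big)^2<\frac{2(g-g_1)}{3g}. \tag{28}
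$$

At equal populations, conversion is complete in sufficiently tight traps whenever $g_1<g$ and $g_1<g_2$. This includes the ordering $g_1<g=g_2$ used in Ref. [3].

The phonons matter even in this limit. A truncation to the profiles $u$ and $v$ would replace $F$ by $gI_{uv}\simeq gI_0/2$, which is too large by a factor of $4/3$.

For rubidium-87, the scattering lengths $95.00$, $97.66$ and $100.40$ Bohr radii [12] nearly satisfy $g=(g_1+g_2)/2$. With the least repulsive species dark, the leading-order threshold (28) is an imbalance of about $13\%$.

### C. Unequal populations

The population scale in the theorem is the only one on which the exchange can be this fast. Consider a soliton with any imbalance $\delta N$, in any trap. A rotation with axis $\mathbf n$ has $\int\Psi^\dagger\boldsymbol\sigma\Psi=\delta N\,\mathbf n$.

By Eq. (7) and energy conservation, this integral changes at a rate $O(\epsilon^2)$. If a solution lies within $O(\epsilon)$ of rotations of the soliton at times $0$ and $t$, then

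$$
|\delta N|\,|\mathbf n(t)-\mathbf n(0)|\le C(\epsilon+\epsilon^2t).
$$

An order-one change of the internal amplitude in a time of order $1/\epsilon$ therefore requires $\delta N=O(\epsilon)$.

## IV. Conclusions

Near equal couplings and populations, the internal and center-of-mass oscillations of a trapped dark-bright soliton form an integrable top. Compared with Ref. [3], the reduced equations are derived with an error bound and apply to both weak and tight traps. Compared with Ref. [5], they allow strong interactions and describe the nonlinear stage analytically. They also tolerate arbitrary initial noise of size $O(\epsilon)$ in the energy norm.

The result has three limitations:

- It is asymptotic in the coupling differences, and its constants depend on the trap. It does not predict the frequencies simulated in Ref. [3], where the bright population is small.
- We have not determined whether irregular traps actually exist.
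- We have determined the signs of $F$, $\alpha$ and $\beta$ only in tight traps. Elsewhere they must be evaluated from Eqs. (11) and (12). The conversion of exactly one choice of dark species in Eq. (27) does not depend on these signs.

A natural next step is to evaluate these coefficients in the Thomas-Fermi limit.

## Appendix: Matrix elements

We prove the Lemma. Rescaling sets $\Omega=1$ and replaces $g$ by $g/\sqrt\Omega$. Let $h_k$ be the normalized Hermite functions. In units of $I_0=(2\pi)^{-1/2}$, the required integrals are:

| $\int h_0^4$ | $\int h_0^2h_1^2$ | $\int h_1^4$ | $\int h_0^2h_2^2$ | $\int h_1^2h_2^2$ | $\int h_0h_1^2h_2$ |
|---|---|---|---|---|---|
| $1$ | $1/2$ | $3/4$ | $3/8$ | $7/16$ | $1/(4\sqrt2)$ |

At $g=0$ we have $(u,v)=(h_1,h_0)$. This gives the limits of $\alpha$ and $\beta$, and $I_u-I_v=-I_0/4$.

At the same point, $T=L_0-L_0^{-1}$ has a kernel spanned by $(h_2,0)^T$, and its other eigenvalues are at least $3/2$. Let $\lambda$ be the lowest eigenvalue of $L_0$. First-order perturbation theory gives

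$$
\Delta=1-\tfrac14gI_0+O(g^2),\qquad \lambda=1-\tfrac7{16}gI_0+O(g^2).
$$

The small eigenvalue of $T$ is therefore

$$
\lambda-\frac{\Delta^2}\lambda+2g\int h_1^2h_2^2+O(g^2)=\tfrac12gI_0+O(g^2).
$$

Hence $T$ is invertible for small $g>0$, and Eq. (11) gives

$$
F=\frac{gI_0}2-2g^2\,\frac{I_0^2/32}{gI_0/2}+O(g^2)=\frac38gI_0+O(g^2).
$$

For general $g$, extend $L_0^{-1}$ and $W$ by zero on the kernel of $\Pi$. Then $T$ is invertible exactly when

$$
1-\Delta^2L_0^{-2}+2gL_0^{-1}W
$$

is invertible on $L^2\times L^2$. This is the identity plus a compact operator, analytic in a connected complex neighborhood of $[0,\infty)$.

By the analytic Fredholm theorem [13], such a family is either nowhere invertible or has a meromorphic inverse. The small-$g$ calculation excludes the first case. Thus $F$ is meromorphic, $I_u-I_v$ is analytic, and neither vanishes identically. Every bounded interval of $g\ge0$ consequently contains only finitely many irregular values. Undoing the rescaling proves the Lemma. ∎
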